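\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\com}{\text{\rm com}}
\newcommand{\onecom}{\text{\rm 1-com}}
\newcommand{\totcom}{\text{\rm tot-com}}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{\textbf{The Arithmetical Surface is Not its Diagonal}\\
One multiplication, two additions}
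\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Multiplication does not determine addition. The real numbers, with their
usual product, form a field under either of the laws
\begin{equation}\label{two}
x+y,\qquad\qquad \sqrt[3]{x^3+y^3}.
\end{equation}
This note shows that the existence of these two laws is enough to separate
the arithmetical surface from its diagonal.

\medskip
\textbf{The problem of the \emph{arithmetical surface}.}
Over a field $k$, the line times itself is the plane:
$k[x]\otimes_k k[x]=k[x_1,x_2]$. For the integers one only gets
$\ZZ\otimes\ZZ=\ZZ$, since a ring receives just one homomorphism from $\ZZ$.
The same collapse occurs in the non-additive geometries of Haran \cite{H07}
and Durov \cite{Du}. In \cite{H15} Haran weakened the commutativity axiom
of \cite{H07}. The theorem that justifies this change,
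\cite[Theorem 2.9.1]{H15}, says that $\FF(\NN)\otimes_{\FF}\FF(\NN)$
collapses to $\FF(\NN)$ under total commutativity, and even under
$1$-commutativity, but does \emph{not} collapse under the new axiom. The
same is asserted there for $\ZZ$ (Introduction) and for generalized rings
(\S13.2); see also \cite[\S4]{H22}.

The non-collapse is the hard half. Its proof in \cite{H15} presents the
tensor product by two-coloured graphs, and the commutative quotient by
reductions, inflations and six commutativity moves. It then checks that
these moves generate an equivalence ideal, and excludes any chain of moves
joining the two copies of the row $(1,1)$.

\medskip
\textbf{The proof by \emph{homogeneous maps}.}
One can avoid describing the tensor product at all. The maps
$a:\RR^X\to\RR^Y$ with $a(\lambda v)=\lambda a(v)$ form an $\FF$-ring, and
Haran's commutativity axiom holds in it as an immediate consequence of this
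equation. Each law in \eqref{two} gives a homomorphism from $\FF(\ZZ)$ to
this $\FF$-ring, and the two homomorphisms differ. That is the whole argument.

Its ingredients are old. Maps between the powers of one object form the
standard example of a PROP \cite{Mac}, cf.\ \cite[\S1]{H22}. Non-additive
homogeneous maps are studied in near-ring theory \cite{FMP}. Different
additions on one multiplicative monoid are studied by Connes and Consani
\cite{CC}, and the laws $(x^p+y^p)^{1/p}$ occur in \cite[\S2.1]{H15}, each
in a rig of its own. The observation added here is that all such additions
lie in a \emph{single commutative} $\FF$-ring. For the easy half, the
collapse, we use the Eckmann--Hilton argument \cite{EH}, as Haran does.

\medskip
The sections are arranged as follows.

\S1 recalls the definitions.

\S2 constructs the $\FF$-ring of homogeneous maps.

\S3 proves both halves of the theorem, for $\NN$ and $\ZZ$ together.
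No result of \cite{H15} is used. The remaining sections are supplements.

\S4 carries the non-collapse over to $\FF$-rings with involution and to
generalized rings.

\S5 uses the same construction to produce points. The surface has a point
over every pair of primes, and its Krull dimension is infinite. I do not
know of an earlier statement of these two facts.

\section{$\FF$-Rings and commutativity}

The definitions in this section are those of \cite[Chapters 1, 2]{H15}.
Let $\FF$ be the category of finite sets and partial bijections, with
disjoint union $\oplus$. For $x\in X$, let $j_x:[1]\to X$ be the arrow with
value $x$.

\begin{definition}
An \emph{$\FF$-ring} is a symmetric monoidal category $(A,\oplus)$ that
contains $(\FF,\oplus)$ as a symmetric monoidal subcategory, has the same
objects, and has $\emptyset$ as initial and final object. A homomorphism is
a functor that preserves $\oplus$ and is the identity on $\FF$.
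\end{definition}

Write $A_{Y,X}$ for the set of arrows $X\to Y$. We call the elements of
$A_{1,X}$ \emph{rows} and those of $A_{Y,1}$ \emph{columns}. We suppress the
canonical bijections $\oplus_JX=X\times J=\oplus_XJ$.

For a commutative rig (semiring) $R$, the matrices over $R$ form an
$\FF$-ring $\FF(R)$, under product and block sum. For a subgroup
$\mu\subseteq R^*$, the sub-$\FF$-ring $\FF\{\mu\}$ consists of the matrices
over $\mu\cup\{0\}$ with at most one non-zero entry per row and per column.

\begin{definition}
Arrows $a\in A_{Y,X}$ and $c\in A_{J,I}$ \emph{interchange} if
\[
(\oplus_Ja)\circ(\oplus_Xc)=(\oplus_Yc)\circ(\oplus_Ia).
\]
The $\FF$-ring $A$ is called

\underline{totally commutative} if any two arrows interchange;

\underline{$1$-commutative} if any two rows, and any two columns, interchange;

\underline{$\times$-commutative} if every row interchanges with every column;

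\underline{commutative} if for all $a\in A_{Y,X}$, $b\in A_{1,J}$, $d\in A_{J,1}$,
\begin{equation}\label{com}
a\circ\oplus_X(b\circ d)=\oplus_Y(b\circ d)\circ a
=(\oplus_Yb)\circ(\oplus_Ja)\circ(\oplus_Xd).
\end{equation}
\end{definition}

The $\FF$-rings $\FF(R)$ satisfy all four conditions. For a sub-$\FF$-ring
$C\subseteq\FF(R)$, let $\cL=\FF(R)\otimes_C\FF(R)$ be the push-out. Let
$\cL^{?}$ be its largest quotient satisfying the condition ``?'', with the
two canonical maps $\iota_1,\iota_2:\FF(R)\to\cL^{?}$. We use only its
defining property. If $A$ satisfies ``?'' and $u_1,u_2:\FF(R)\to A$ agree on
$C$, there is a unique homomorphism
\[
u_1\otimes u_2:\cL^{?}\to A,\qquad (u_1\otimes u_2)\circ\iota_i=u_i .
\]
The \emph{diagonal} is $\nabla=\id\otimes\id:\cL^{?}\to\FF(R)$.

\section{Homogeneous maps: $\cH(M)$}

\begin{definition}
Let $M$ be a commutative monoid with a zero element $0\ne1$. Put
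\[
\cH(M)_{Y,X}=\{\,a:M^X\to M^Y \;|\; a(\lambda v)=\lambda a(v)
\text{ for all }\lambda\in M,\ v\in M^X\,\}.
\]
Composition is composition of maps, and $(a\oplus a')(v,v')=(a(v),a'(v'))$.
\end{definition}

A partial bijection acts by moving the coordinates in its domain, and
putting $0$ in the places outside its image. Taking $\lambda=0$ shows that
$a(0)=0$. Since $M^\emptyset=\{0\}$, the object $\emptyset$ is initial and
final. Thus $\cH(M)$ is an $\FF$-ring.

\begin{lemma}\label{key}
$\cH(M)$ is commutative and $\times$-commutative.
\end{lemma}

\begin{proof}
A column $d\in\cH(M)_{J,1}$ has the form $d(\lambda)=(d_j\lambda)_{j\in J}$,
where $(d_j)=d(1)$. For any $a\in\cH(M)_{Y,X}$ we have
\begin{equation}\label{col}
(\oplus_Ja)\circ(\oplus_Xd)=(\oplus_Yd)\circ a,
\end{equation}
because the left side sends $v$ to $(a(d_jv))_{j\in J}$ and the right side
sends it to $(d_ja(v))_{j\in J}$. When $a$ is a row, this is
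$\times$-commutativity. Applying \eqref{col} to the column $b\circ d$ gives
the first equality of \eqref{com}. Composing \eqref{col} with $\oplus_Yb$
gives the second.
\end{proof}

Now let $R\neq0$ be a commutative ring, and let $\psi$ be an automorphism of
its \emph{multiplicative monoid}, acting on vectors coordinatewise. A matrix
$a\in\FF(R)_{Y,X}$ is a homogeneous map $R^X\to R^Y$. Conjugation by $\psi$
preserves homogeneity, $\circ$ and $\oplus$, and it fixes $\FF$ because
$\psi(0)=0$. So we have a homomorphism
\begin{equation}\label{rho}
\rho_\psi:\FF(R)\to\cH(R),\qquad \rho_\psi(a)=\psi\circ a\circ\psi^{-1}.
\end{equation}
It takes the $1\times1$ matrix $(r)$ to multiplication by $\psi(r)$.

\section{The arithmetical surface}

\begin{theorem}[Haran]\label{main}
Let $\cL=\FF(R)\otimes_C\FF(R)$, where $(R,C)$ is $(\NN,\FF)$, $(\ZZ,\FF)$
or $(\ZZ,\FF\{\pm1\})$.

\noindent{\rm(1)} The diagonals $\cL^{\onecom}\to\FF(R)$ and
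$\cL^{\totcom}\to\FF(R)$ are isomorphisms.

\noindent{\rm(2)} The diagonal $\cL^{\com}\to\FF(R)$ is \underline{not} an
isomorphism: for the row $\sigma=(1,1)$ we have
$\iota_1(\sigma)\ne\iota_2(\sigma)$.
\end{theorem}

\begin{proof}
(1) Let $A$ be $\cL^{\onecom}$ or $\cL^{\totcom}$. It suffices to prove
$\iota_1=\iota_2$. Indeed $\nabla\circ\iota_1=\id$ always holds, and then
$\iota_1\circ\nabla=\iota_1\otimes\iota_1=\iota_1\otimes\iota_2=\id$ as well.

Let $s_i\in A_{1,X}$ be the image under $\iota_i$ of the row $(1,\dots,1)$,
so that $s_i\circ j_x=1$. The arrow $\delta:X\to X\times X$,
$x\mapsto(x,x)$, of $\FF$ equals $\oplus_{x}j_x$ for both ways of writing
$X\times X$ as $\oplus_XX$. Since rows interchange,
\[
s_1=s_1\circ(\oplus_Xs_2)\circ\delta=s_2\circ(\oplus_Xs_1)\circ\delta=s_2 .
\]
Dually, $\iota_1$ and $\iota_2$ agree on columns of ones.

Any matrix $(a_{y,x})$ over $R$ is a composite of three steps. First make
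$\sum_y|a_{y,x}|$ copies of the coordinate $x$. Next permute the copies and
attach the signs. Finally add the copies destined for each $y$. The first
and last steps are direct sums of columns, respectively rows, of ones. This
settles $R=\NN$, and for $R=\ZZ$ it remains to compare $\iota_1(-1)$ with
$\iota_2(-1)$. On $A_{1,1}$ put
\[
\alpha+\beta=\iota_i(\sigma)\circ(\alpha\oplus\beta)\circ\iota_i(\sigma^t),
\]
which does not depend on $i$. This law is associative, by
$\sigma\circ(\sigma\oplus1)=\sigma\circ(1\oplus\sigma)$ and its transpose.
It has unit $0$, since $\alpha\oplus0=j_1\circ\alpha\circ j_1^t$ and
$0\oplus\alpha=j_2\circ\alpha\circ j_2^t$. Both $\iota_1(-1)$ and
$\iota_2(-1)$ are inverses of $1$ for it, so they are equal.

\medskip
(2) Let $\psi(x)=\sqrt[3]{x}$ on $\RR$. The homomorphisms
$\rho_{\id},\rho_\psi:\FF(\RR)\to\cH(\RR)$ agree on $\FF\{\pm1\}$, and
$\cH(\RR)$ is commutative by Lemma \ref{key}. Restricting them to $\FF(R)$,
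we obtain
\[
\rho_{\id}\otimes\rho_\psi:\cL^{\com}\to\cH(\RR).
\]
This sends $\iota_1(\sigma)$ to the map $x+y$, and $\iota_2(\sigma)$ to the
map $\sqrt[3]{x^3+y^3}$. Since $2\neq\sqrt[3]2$, we have
$\iota_1(\sigma)\ne\iota_2(\sigma)$, while $\nabla$ sends both to $\sigma$.
\end{proof}

\begin{remark}
For $\NN$ a monoid with two elements is enough. On $M=\{0,1\}$, the rules
$1+1=0$ and $1+1=1$ give two actions of matrices over $\NN$, hence two
different homomorphisms $\FF(\NN)\to\cH(M)$.
\end{remark}

\begin{example}[Number fields]\label{nf}
Part (2) also holds for $(R,C)=(\cO_K,\FF\{\mu_K\})$, where $K$ is any
number field and $\mu_K$ is its group of roots of unity. Choose a maximal
ideal $\fp\subseteq\cO_K$, and put $\psi(x)=(-1)^{v_\fp(x)}x$ and
$\psi(0)=0$. This is a multiplicative automorphism of $\cO_K$ fixing the
units, so $\rho_\psi=\rho_{\id}$ on $C$. For $\pi\in\fp\setminus\fp^2$, the
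maps $\rho_{\id}(\sigma)$ and $\rho_\psi(\sigma)$ send $(1,\pi)$ to $1+\pi$
and $1-\pi$ respectively.
\end{example}

\section{Involutions and generalized rings}

An involution of an $\FF$-ring is a contravariant functor $a\mapsto a^t$
that extends transposition on $\FF$, preserves $\oplus$, and satisfies
$a^{tt}=a$. The $\FF$-ring $\FF(R)$ carries the transpose. For the
definition of a generalized ring see \cite[\S8.1]{H15}.

\begin{corollary}
Theorem \ref{main}{\rm(2)} and Example \ref{nf} remain true when the
push-out is formed in commutative $\FF$-rings with involution, or in
commutative generalized rings.
\end{corollary}

\begin{proof}
In each category we need two homomorphisms that agree on $C$ and differ on
$\sigma$. We already have such a pair $u_1,u_2:\FF(R)\to\cH$ of
homomorphisms of $\FF$-rings, with $\cH=\cH(\RR)$ or $\cH(\cO_K)$. Put
\[
A=\cH\times\cH^{op},\qquad A_{Y,X}=\cH_{Y,X}\times\cH_{X,Y},\qquad
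(a,a')^t=(a',a).
\]
Commutativity and $\times$-commutativity are unchanged by reversing arrows,
so $A$ has both properties. The homomorphisms $a\mapsto(u_i(a),u_i(a^t))$
preserve the involution, agree on $C$, and differ on $\sigma$. This proves
the first assertion.

For the second, restrict them to rows. As in \cite[\S8.3.0]{H15}, the rows
$\cG(A)_X=A_{1,X}$ form a commutative generalized ring, and $\cG(\FF(R))$ is
the generalized ring of $R$. We include the verification. For a partial map
$f:Y\to Z$ and rows $b=(b_z)$, $b_z\in A_{1,f^{-1}(z)}$, let
$[b]\in A_{Z,Y}$ be the projection of $Y$ onto the domain of $f$, followed
by $\oplus_zb_z$. Multiplication and contraction are given by
\[
[a\lhd b]=[a]\circ[b],\qquad [a\sslash b]=[a]\circ[b]^t .
\]
The functoriality, zero, unit and disjointness axioms follow from the
functoriality of $\oplus$ and the inclusion $\FF\subseteq A$. Associativity,
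the two adjunction axioms and left linearity follow from the associativity
of $\circ$ and the rules for $(\;)^t$. Finally, let $c$ and $a$ be families
of rows over $f:X\to Y$ and $g:Z\to Y$. The commutativity axiom
$(d\sslash c)\lhd a=(d\lhd f^*a)\sslash g^*c$ follows by taking the direct
sum over $y\in Y$ of the identities
\[
c_y^t\circ a_y=(\oplus_{f^{-1}(y)}a_y)\circ(\oplus_{g^{-1}(y)}c_y^t),
\]
and these are instances of $\times$-commutativity.
\end{proof}

\section{The spectrum: $\Spec\cL^{\com}$}

Let $A$ be a commutative $\FF$-ring. Following \cite[\S3.1]{H15}, a subset
$\fp\subseteq A_{1,1}$ is an \emph{ideal} if it contains
$b\circ(\oplus_j\alpha_j)\circ d$ for all $\alpha_j\in\fp$, all rows $b$ and
all columns $d$. It is \emph{prime} if moreover its complement is a
submonoid. For $A=\FF(\ZZ)$ these are the usual notions. In this section
$\cL=\FF(\ZZ)\otimes_C\FF(\ZZ)$, with $C=\FF$ or $\FF\{\pm1\}$.

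Let $B=\ZZ[t_1,t_2,\dots]$, a unique factorization domain with units
$\pm1$. Choose representatives for its irreducible elements up to sign,
including the rational primes $p_1,p_2,\dots$, the $t_i$ and the $t_i+1$.
Every permutation of the representatives extends to a multiplicative
automorphism of $B$ fixing $-1$. Two such automorphisms $\psi,\psi'$ give
\[
\Phi=\rho_\psi\otimes\rho_{\psi'}:\cL^{\com}\to\cH(B).
\]
We identify the monoid $\cH(B)_{1,1}$ with $B$ by evaluating at $1$.

\begin{lemma}\label{prime}
Let $P\subseteq B$ be a prime ideal such that $\psi^{-1}(P)$ and
$\psi'^{-1}(P)$ are ideals of $B$. Then
$\Phi^{-1}(P)\subseteq\cL^{\com}_{1,1}$ is a prime. Its pull-backs by
$\iota_1$ and $\iota_2$ are $\ZZ\cap\psi^{-1}(P)$ and $\ZZ\cap\psi'^{-1}(P)$.
\end{lemma}

\begin{proof}
The homogeneous maps that carry $P^X$ into $P^Y$ form a sub-$\FF$-ring of
$\cH(B)$. By hypothesis it contains the images of $\rho_\psi$ and
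$\rho_{\psi'}$, hence the image of $\Phi$. If all $\Phi(\alpha_j)$ lie in
$P$, then $\Phi((\oplus_j\alpha_j)\circ d)$ sends $1$ into $P^J$, and
$\Phi(b)$ sends $P^J$ into $P$. So $\Phi^{-1}(P)$ is an ideal. It is prime
because $B\setminus P$ is a submonoid. The last assertion follows from
$\Phi\iota_1(n)=\psi(n)$ and $\Phi\iota_2(n)=\psi'(n)$.
\end{proof}

\begin{theorem}
{\rm(1)} The map of sets $\Spec\cL^{\com}\to\Spec\ZZ\times\Spec\ZZ$ is
surjective.

\noindent{\rm(2)} The fibre over $((0),(0))$ contains an infinite strictly
increasing chain of primes. In particular, $\Spec\cL^{\com}$ has infinite
Krull dimension.
\end{theorem}

\begin{proof}
(1) For a rational prime $p$, let $\psi_p$ exchange $p$ and $t_1$, and let
$\psi_0=\id$. Take $P=t_1B$. Then $\psi_p^{-1}(P)$ is $pB$ if $p\neq0$, and
$t_1B$ if $p=0$. In both cases it meets $\ZZ$ in $p\ZZ$. Lemma \ref{prime},
applied to $\psi_p$ and $\psi_q$, gives a prime over $(p\ZZ,q\ZZ)$.

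(2) Let $\psi=\id$, let $\psi'$ exchange $p_i$ and $t_i+1$ for every $i$,
and put $P_n=(t_1,\dots,t_n)$. A non-zero element lies in $P_n$ exactly when
one of its irreducible factors does, and none of the irreducibles moved by
$\psi'$ lies in $P_n$. Hence $\psi'^{-1}(P_n)=P_n$. By Lemma \ref{prime},
the $\fp_n=\Phi^{-1}(P_n)$ form an increasing chain of primes over
$((0),(0))$. The element
\[
x_i=\iota_1(\sigma)\circ\big(\iota_2(p_i)\oplus\iota_1(-1)\big)\circ\iota_1(\sigma^t)
\]
has $\Phi(x_i)=(t_i+1)-1=t_i$. Therefore $x_{n+1}\in\fp_{n+1}\setminus\fp_n$.
\end{proof}

\end{document}
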